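\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Harnack's problem for real Pham singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real singularity $x_1^{a_1}+\dots+x_n^{a_n}$ with exponents at least
$4$, the maximum of each Betti number of its smoothings, in particular of the
number of components, equals the Milnor number $\mu$ up to a factor
$n^{O(\log n)}$. For most exponents, morsifications with the largest possible
number $\lceil \mu/2\rceil$ of local minima are constructed in all dimensions.
The possible collections of Morse indices are described asymptotically.
\end{abstract}

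\maketitle

\section{Introduction}

Consider a real {\em Pham singularity}
\begin{equation}\label{pham}
f(x)=\pm x_1^{a_1}\pm\dots\pm x_n^{a_n},\qquad a_i\ge 2 .
\end{equation}
Its Milnor number is $\mu=\prod(a_i-1)$, and its miniversal deformation consists
of the functions
\begin{equation}\label{vers}
f_\lambda=f+\sum_{0\le \alpha_i\le a_i-2}\lambda_\alpha x^\alpha,\qquad
\lambda\in\R^\mu ,
\end{equation}
see \cite{AVGZ}. We study them in a fixed small ball $B\subset \R^n$ centered at
the origin. The phrase ``$f$ has perturbations with a certain property'' always
means that $f_\lambda$ has this property for some $\lambda$ arbitrarily close to
$0$. A perturbation is a {\em morsification} if all its critical points in $B$
are non-degenerate. If $\lambda$ lies outside the real discriminant, that is, $0$
is a regular value of $f_\lambda$, then the manifold
$V(\lambda)=f_\lambda^{-1}(0)\cap B$ is called a {\em smoothing} of $f$. Its
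topology depends only on the component of the complement of the discriminant
containing $\lambda$.

For simple singularities these components were described by E.~Looijenga
\cite{Lo} and listed by V.~Vassiliev \cite{V1}. For instance, a smoothing of
$x^3+y^4$ has at most $3$ ovals, and one of $x^3+y^5$ at most $4$. Such lists are
out of reach for general $f$. The first question about them is the local version
of Harnack's problem: {\em how many components can $V(\lambda)$ have, and how
large can its other Betti numbers be?}

By the Smith inequality, the sum of the numbers $b_q=\dim H_q(V(\lambda),\Z_2)$
is at most $\mu+1$. For plane curves the sharpness of this bound was studied in
\cite{Ri}, \cite{KOS}. In many variables the obvious construction falls
exponentially short of it: if all $a_i\ge4$, then a sum of morsifications of the
separate powers $x_i^{a_i}$ has at most $(2/3)^n\mu$ local minima. We show that
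this exponential loss can be avoided, for every Betti number.

\begin{theorem}\label{mthm}
There is an absolute constant $C$ with the following property. Let
$f=x_1^{a_1}+\dots+x_n^{a_n}$, where $n\ge2$ and all $a_i\ge4$. Then for each
$q=0,1,\dots,n-1$ the singularity $f$ has smoothings with
$$ b_q\ \ge\ \mu\cdot n^{-C\log n}. $$
It also has smoothings with at least $\mu\cdot n^{-C\log n}$ components
diffeomorphic to $S^{n-1}$.
\end{theorem}

Here $\mu\ge3^n$. Hence the maximum of each Betti number lies between
$\mu\exp(-C(\log\log\mu)^2)$ and $\mu+1$, whatever the dimension and the
exponents are.

For the number of local minima the answer is usually exact. Denote by $m(f)$ the
largest $m$ such that $f$ has morsifications with $m$ local minima.

\begin{theorem}\label{minthm}
Let $f=x_1^{a_1}+\dots+x_n^{a_n}$, $a_i\ge 2$, and let $c$ be the number of
exponents congruent to $3$ modulo $4$.

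1$)$ If $c\le1$, or if some $a_i\equiv1\pmod 4$, then $m(f)=\lceil\mu/2\rceil$.

2$)$ In the remaining cases $\mu/2-2^{c-1}+1\le m(f)\le\mu/2$.

3$)$ If all $a_i=3$, then $m(f)=1$.
\end{theorem}

For example, $x_1^4+\dots+x_n^4$ has morsifications with $(3^n+1)/2$ local
minima, all other critical points being saddles of index $1$. Statement 3) shows
that exponents equal to $3$ are really exceptional.

The {\em passport} of a morsification, cf.\ \cite{V2}, is the polynomial
$\sum N_j s^j$, where $N_j$ is the number of its real critical points of Morse
index $j$. For the function (\ref{pham}) put $\Pi_f(s)=s^p$ if all $a_i$ are even
and exactly $p$ signs are negative, and put $\Pi_f=0$ if some $a_i$ is odd. By
the Morse inequalities (see \S\ref{morse}), every passport has the form
\begin{equation}\label{pass}
\Pi_f(s)+(1+s)Q(s),\qquad Q(s)=\sum_{q=0}^{n-1}Q_qs^q,\quad Q_q\in\Z_{\ge0},\quad
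2Q(1)\le\mu .
\end{equation}

\begin{theorem}\label{passthm}
Let $f$ be the function $(\ref{pham})$ with arbitrary signs.

1$)$ If $a_1>4n$, then every polynomial $(\ref{pass})$ with
$$2Q(1)\le(a_1-4n)(a_2-2)\cdots(a_n-2)$$
is the passport of a morsification of $f$.

2$)$ If all $a_i$ are odd and $a_1\equiv1\pmod4$, then for each $q=0,\dots,n-1$
the singularity $f$ has morsifications with passport $\frac\mu2(s^q+s^{q+1})$.
\end{theorem}

So, for fixed $n$ and growing exponents, conditions (\ref{pass}) are
asymptotically the only restrictions on passports.

All three theorems come from one observation. The singularity $E_8$, that is
$z^3+t^5$, splits into two points of type $u^2+t^5$, and also into two points of
type $-u^2+t^5$. Thus a fifth power can turn a cube into a square of either sign.
No part of the Milnor number is lost, and the fifth power survives and can be
used again.

Standard facts on perturbations are recalled in \S\ref{standard}. The splittings
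of simple singularities that we need are written out in \S\ref{split}. Theorem
\ref{passthm} and statements 1), 2) of Theorem \ref{minthm} are proved in
\S\ref{realiz}, Theorem \ref{mthm} in \S\ref{level}, and statement 3) of Theorem
\ref{minthm} in \S\ref{cubic}.

\begin{remark}
Passports of simple singularities are listed in \cite{V2}. Numbers of critical
points of polynomials in two variables were studied in \cite{Du}, \cite{Sh}. The
global counterpart of Theorem \ref{mthm} concerns hypersurfaces of degree $d$ in
$\R P^n$; see \cite{Bi}, \cite{Br} for surfaces and \cite{IV}, \cite{Ar},
\cite{De} for higher dimensions. In the families of \cite{IV} and \cite{Ar} the
homology is concentrated at distance of order $\sqrt n$ from the middle
dimension.
\end{remark}

\begin{remark}
Our results are local. For $f=\sum x_i^d$ the construction uses monomials of
(\ref{vers}) of degree greater than $d$, so it does not solve the same problems
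for polynomials of degree $d$. We also do not know whether the factor
$n^{-C\log n}$ can be replaced by a power of $n$, nor the exact value of $m(f)$
in case 2) of Theorem \ref{minthm}.
\end{remark}

\section{Standard facts on perturbations}\label{standard}

A real critical point has {\em type} $g$ if near it the function minus its
critical value is reduced to $g$ by a real analytic change of coordinates. Signs
of odd powers and positive constant factors do not affect the type (\ref{pham}).
A {\em cusp of index $q$} is a critical point of type
\begin{equation}\label{cusp}
t^3-|u|^2+|v|^2,\qquad u\in\R^q,\quad v\in\R^{n-1-q}.
\end{equation}
Its Milnor number is $2$. Adding $-\eta t$, $\eta>0$, splits it into two Morse
points of indices $q$ and $q+1$.

\subsection{Independence of perturbations}

\begin{proposition}[see \cite{AVGZ}, and \S I.6 of \cite{APLT}]\label{indep}
Let $\lambda$ be sufficiently small, and let $g_1,\dots,g_r$ be the germs of
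$f_\lambda$ at its real critical points in $B$. Choose a real analytic
deformation of each $g_j$ and a sufficiently small member $\tilde g_j$ of it.
Then there is $\lambda'$ close to $\lambda$ such that near the $j$-th point the
function $f_{\lambda'}$ coincides with $\tilde g_j$ up to a change of
coordinates, for all $j$ at once. It has no real critical points elsewhere in
$B$.
\end{proposition}

Indeed, the direct sums of the local algebras of $f_\lambda$ at its complex
critical points near $0$ form a vector bundle of rank $\mu$ over the parameter
space. The monomials in (\ref{vers}) form a basis of its fiber for $\lambda=0$,
hence for all small $\lambda$. Therefore (\ref{vers}) is a versal deformation of
the multigerm $(g_1,\dots,g_r)$. Constant terms are among the parameters, so the
proposition controls critical values as well as types. It allows us to perturb a
singularity repeatedly and to treat different critical points differently.

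\subsection{Lower perturbations}\label{lower}
Give $x_i$ the weight $1/a_i$. A {\em lower perturbation} of (\ref{pham}) is a
real polynomial $G$ such that all monomials of $G-f$ have weight less than $1$.
The Milnor numbers of its complex critical points add up to $\mu$. The
polynomials
\begin{equation}\label{scale}
\varepsilon\, G(\varepsilon^{-1/a_1}x_1,\dots,\varepsilon^{-1/a_n}x_n),\qquad
\varepsilon>0,
\end{equation}
are again lower perturbations. Their critical points have the same types
(\ref{pham}) as those of $G$, and the critical values are multiplied by
$\varepsilon$. As $\varepsilon\to0$, these polynomials tend to $f$ and their
critical points tend to the origin. By versality they are then equivalent to
functions (\ref{vers}) with small $\lambda$.

\subsection{Morse inequalities}\label{morse}
The passport of a morsification of an isolated critical point differs from the
Poincar\'e polynomial of the local group
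$H_*(\{f\le0\},\{f\le0\}\setminus\{0\})$ by $(1+s)Q(s)$, where $Q$ has
non-negative integer coefficients, see \cite{GM}. A coordinatewise homeomorphism
turns (\ref{pham}) into a non-degenerate quadratic form if all $a_i$ are even,
and into a function without critical points otherwise. So this Poincar\'e
polynomial is $\Pi_f$. A morsification has at most $\mu$ real critical points,
which gives (\ref{pass}). In particular, for every morsification
\begin{equation}\label{upper}
N_0\le\lceil\mu/2\rceil ,
\end{equation}
since $N_0\le \Pi_f(1)+Q_0$ and $\Pi_f(1)+2Q_0\le\mu$.

\section{Splittings of simple singularities}\label{split}

\begin{definition}
A {\em splitting} of a Pham singularity is a lower perturbation with exactly two
complex critical points, both of which are real.
\end{definition}

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Notation & Singularity & First point & Second point\\
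\hline
$A$;\quad $k\ge1$, \ $l\ge2$ even & $\pm t^{k+l+1}$ & $\pm t^{k+1}$ & $t^{l+1}$\\[2pt]
$E_6$ & $x^3+y^4$ & $u^2+t^5$ & $u^2+t^3$\\[2pt]
$E_8^+$ & $x^3+y^5$ & $u^2+t^5$ & $u^2+t^5$\\[2pt]
$E_8^-$ & $x^3+y^5$ & $-u^2+t^5$ & $-u^2+t^5$\\
\hline
\end{tabular}
\end{center}
\caption{Splittings}\label{t1}
\end{table}

\begin{proposition}\label{splitprop}
All splittings listed in Table \ref{t1} exist.
\end{proposition}

Decompositions of simple singularities were studied by O.~Lyashko \cite{Ly} and,
over the reals, by Yu.~Chislenko \cite{Chi}. The splittings $E_6$ and $E_8^+$ are
suggested by the basic perturbations of \cite{V1}, which go back to \cite{AC},
\cite{GZ}: one cuts the Dynkin graph into two chains and merges the critical
points of each chain. The signs of the squares are essential for us, so we give
explicit formulas.

\subsection{$A_\mu$}
Take a polynomial with derivative $\pm(k+l+1)t^k(t-1)^l$. Since $l$ is even, its
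critical points $0$ and $1$ have the required types.

\subsection{$E_6$}
Let $b=\sqrt{9+3\sqrt5}$. The polynomial
$$G=(x+y^2)^2+x^3+bx^2y$$
is a lower perturbation of $x^3+y^4$. In the coordinates $u=x+y^2$ and $y$, with
weights $1/2$ and $1/5$, it equals $u^2+by^5$ plus terms of weight greater than
$1$. So the origin has type $u^2+t^5$.

At any other critical point $x\ne0$ and $y\ne0$. The identity
$2yG_x-G_y=x\big((6y-b)x+4by^2\big)$ gives $x=-4by^2/(6y-b)$. The equation
$G_y=0$ then becomes
$$36y^2+4b(b^2-9)y+5b^2=(6y+\sqrt5\,b)^2=0 .$$
Thus there is only one such point, $y=-\sqrt5\,b/6$, $x=5(1+\sqrt5)/6$. Its
Milnor number is $6-4=2$. At this point $G_{xx}=2+6x+2by=2+2\sqrt5>0$, so its
type is $u^2+t^3$.

\subsection{$E_8$}
The difference $9(1+\tau^3)^2-(2\tau^2+1)^3$ is positive at $\tau=-5$ and
negative at $\tau=-4$. Let $\tau\in(-5,-4)$ be a root of it, and put
$\rho=3/(\tau^2-1)>0$ and $r=1+\rho$. Then
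$$r+2=\rho\tau^2,\qquad r+1=\rho(2\tau^2+1)/3 .$$
Consider the polynomials
\begin{gather*}
H(y)=(y-1)^2+r\tau(y-1)+2\rho\tau,\\
U_1(y)=(y+1)^2(y^2+ry+r^2-3),\qquad U_2=H^2-U_1 .
\end{gather*}
We have
\begin{equation}\label{signs}
H(-1)=4-2\tau>0,\qquad H(1)=2\rho\tau<0,\qquad H(r)=\rho^2(1+\tau^3)<0,
\end{equation}
and
\begin{gather*}
U_1(1)=4(r+2)\rho=H(1)^2,\qquad U_1'(1)=4r(r+2)=2H(1)H'(1),\\
U_1(r)=3\rho(r+1)^3=\rho^4(2\tau^2+1)^3/9=H(r)^2 .
\end{gather*}
Since $\deg U_2\le3$, it follows that $U_2=\kappa(y-1)^2(y-r)$. Here
$\kappa\ne0$, because $U_2(-1)=H(-1)^2>0$. Let $\alpha$ be the real cube root of
$100\kappa/3$. Define $P(y)$ and $R(y)$ by
$$P=\alpha(y-r)(y^2+ry+r^2-3),\qquad R'=5(U_1-U_2),\quad R(0)=0 .$$
Then $G=x^3+P(y)x+R(y)$ is a lower perturbation of $x^3+y^5$. Moreover
$P'=3\alpha(y^2-1)$, so $PP'^2=300U_1U_2$ and
\begin{equation}\label{key}
3R'^2+PP'^2=75(U_1+U_2)^2=75H^4 .
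\end{equation}

The critical points of $G$ are given by $3x^2+P=0$, $P'x+R'=0$. By (\ref{key})
they satisfy $H(y)=0$. By (\ref{signs}), $H$ has one root in $(-1,1)$ and one in
$(r,\infty)$, and $P'\ne0$ at both. Near each root we can solve the second
equation for $x$, after which the first becomes $75H^4/P'^2=0$. Hence $G$ has
exactly two critical points. Both are real and have Milnor number $4$.

At these points $U_1=-U_2$, so
$$x=-\frac{R'}{P'}=\frac{10\kappa}{3\alpha}\cdot\frac{(y-1)(y-r)}{y+1}\,.$$
This number is positive for both roots, because $\kappa/\alpha>0$. Thus
$G_{xx}=6x>0$, and both points have type $u^2+t^5$. This is the splitting
$E_8^+$. The splitting $E_8^-$ is $-G(-x,-y)$. \hfill$\Box$

\subsection{Simultaneous splittings}\label{steps}
Let $g$ be a Pham singularity in $n$ variables. Choose $j$ disjoint groups of its
terms, each of which is a singularity from Table \ref{t1}, and replace each group
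by its splitting. Using (\ref{scale}) and adding constants, arrange that the
critical values of each of these splittings belong to $\{0,1\}$. We call the
resulting lower perturbation of $g$ a {\em step}. It has the following
properties.
\begin{itemize}
\item[(i)] It has $2^j$ critical points, all real and of type (\ref{pham}).
\item[(ii)] Their Milnor numbers add up to $\mu(g)$.
\item[(iii)] It has at most $n+1$ critical values.
\end{itemize}
Adding polynomials with two critical values in order to get many critical points
on one level is an idea of S.~Chmutov, see \cite{Chm}. By Proposition
\ref{indep} and \S\ref{lower}, further steps can be made independently at all
these critical points.

\section{Realization of passports}\label{realiz}

\begin{lemma}\label{absorb}
Let $g=t^5+z_1^3+\dots+z_j^3+w_1^2+\dots+w_l^2$ and $0\le q\le j$. Then $g$ has
perturbations whose critical points are $\mu(g)/2=2^{j+1}$ cusps of index $q$.
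\end{lemma}

\begin{proof}
Apply $E_8^+$ or $E_8^-$ to $z_1^3+t^5$. At each of the two resulting points one
cube has become a square of the chosen sign, and a fifth power is still present.
Continue at all resulting points until no cubes are left, choosing the minus sign
in exactly $q$ of the $j$ rounds. Finally, at each of the $2^j$ points split
$t^5$ into two cubes by splitting $A$.
\end{proof}

Repeated splittings $A$ decompose a power $\pm t^a$ into
$\lfloor(a-1)/2\rfloor$ cubes and, if $a$ is even, one square $\pm t^2$.
Alternatively, if $a-1=4h+r$ with $0\le r\le3$, they decompose it into $h$ fifth
powers and, if $r>0$, one power $\pm t^{r+1}$.

\subsection{Proof of Theorem \ref{passthm}}
Decompose $\pm x_1^{a_1}$ into $h=\lfloor(a_1-1)/4\rfloor$ fifth powers, at most
one cube, and one square if $a_1$ is even. Decompose every other power into cubes
and at most one square. Each of the $h$ fifth powers gives a group of
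$\prod_{i\ge2}\lfloor(a_i-1)/2\rfloor$ critical points of type
$t^5+z_1^3+\dots+z_{n-1}^3$. By Lemma \ref{absorb}, such a group can be turned
into
$$M=2^n\prod_{i\ge2}\Big\lfloor\frac{a_i-1}2\Big\rfloor\ \ge\
2\prod_{i\ge2}(a_i-2)$$
cusps of any one index $q\in\{0,\dots,n-1\}$. Under the assumptions of statement
2) these groups contain all the critical points, which proves that statement.

In statement 1) we need $\sum_q\lceil Q_q/M\rceil$ groups in order to obtain
$Q_q$ cusps of index $q$ for all $q$. (If $M=0$ then $Q=0$, and no groups are
needed.) Since $a_1\le4h+4$, the assumption gives $Q(1)\le(h+1-n)M$. Hence
$$\sum_{q=0}^{n-1}\lceil Q_q/M\rceil<Q(1)/M+n\le h+1,$$
so there are enough groups. Split exactly $Q_q$ cusps of each index $q$ into
pairs of Morse points.

Any other critical point whose type contains an odd power $t^k$ is removed from
the real domain by adding $\eta t$, $\eta>0$. A point without odd powers occurs
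only when all $a_i$ are even. It is then unique, is a Morse point, and
contributes $\Pi_f$ to the passport. \hfill$\Box$

\subsection{Proof of statements 1) and 2) of Theorem \ref{minthm}}
The upper bound is (\ref{upper}). Call a singularity $g$ {\em good} if it has
perturbations with $\mu(g)/2$ cusps of index $0$. Each such cusp gives a local
minimum. Every Pham singularity with positive signs which contains a fifth power
is good: decompose the other powers into cubes and squares and apply Lemma
\ref{absorb} with $q=0$.

Decompose each $x_i^{a_i}$ into fifth powers and at most one of the powers $t^2$,
$t^3$, $t^4$. If some $a_i\equiv1\pmod4$, then every resulting point contains a
fifth power, and we are done. Otherwise exactly one point contains no fifth
power. Its type $g_{c,e}$ is a sum of $c$ cubes, $e$ fourth powers and $n-c-e$
squares, for some $e\ge0$.

If $c\ge1$ and $e\ge1$, then splitting $E_6$ decomposes $g_{c,e}$ into a good
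point and $g_{c,e-1}$. In particular all types $g_{1,e}$ are good, since
$g_{1,0}$ is a cusp of index $0$. If $c=0$ and $e\ge1$, then splitting $t^4$ into
$t^3$ and $t^2$ decomposes $g_{0,e}$ into the good point $g_{1,e-1}$ and
$g_{0,e-1}$.

In both cases we arrive at good points and one point $g_{c,0}$. The latter has
Milnor number $2^c$ and has morsifications with a local minimum. Therefore
$$m(f)\ge\frac{\mu-2^c}{2}+1 .$$
For $c\le1$ this number is $\lceil\mu/2\rceil$. For $c\ge 2$ the number $\mu$ is
even, and we get statement 2). \hfill$\Box$

\section{Many cusps on one level}\label{level}

The cusps constructed in \S\ref{realiz} have many different critical values. For
Theorem \ref{mthm} we need them on one level.

\begin{proposition}\label{cusps}
There is an absolute constant $C$ such that for any $f$ as in Theorem \ref{mthm}
and any $q$ with $0\le q\le(n-1)/2$, the singularity $f$ has perturbations with
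at least $\mu\cdot n^{-C\log n}$ cusps of index $q$ with critical value $0$.
\end{proposition}

\subsection{Proposition \ref{cusps} implies Theorem \ref{mthm}}
Suppose that there are $N$ cusps (\ref{cusp}) on the zero level. Replace $t^3$ by
$t^3-\eta t$ at each of them. Then add to the whole function a much smaller
constant which makes $0$ a regular value. Near each of the $N$ points the
smoothing $V$ is now given by
$$\varphi(t)-|u|^2+|v|^2=0,$$
where $\varphi$ is a monic cubic polynomial with roots $t_1<t_2<t_3$. It contains
the spheres
\begin{align*}
S'&=\{v=0,\ |u|^2=\varphi(t),\ t_1\le t\le t_2\},\\
S''&=\{u=0,\ |v|^2=-\varphi(t),\ t_2\le t\le t_3\}
\end{align*}
of dimensions $q$ and $n-1-q$. They meet only at the point $(t_2,0,0)$, and are
transversal in $V$ there. Spheres coming from different cusps are disjoint. So
the mod $2$ intersection matrix of the $N$ spheres $S'$ with the $N$ spheres
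$S''$ is the identity. Hence $b_q\ge N$ and $b_{n-1-q}\ge N$, which covers all
dimensions from $0$ to $n-1$. For $q=0$ each $S''$ is a component of $V$.
\hfill$\Box$

\subsection{Trees of steps}
A {\em tree} for a Pham singularity $g$ is a finite rooted tree whose vertices
are labelled by Pham singularities. The root is labelled by $g$, and the children
of any vertex that is not a leaf are all the critical points of some step
(\S\ref{steps}) applied to its label. By property (ii), the Milnor numbers of the
leaves add up to $\mu(g)$.

\begin{lemma}\label{tree}
Let $g$ have a tree of depth at most $D$ in which $N$ leaves are cusps of index
$q$. Then $g$ has perturbations with at least $N/(n+1)^D$ cusps of index $q$ with
critical value $0$.
\end{lemma}

\begin{proof}
We use induction on $D$. A tree with one vertex is a trivial case. Otherwise, by
property (iii), the children of the root lie on at most $n+1$ levels. The
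children on one of these levels have at least $N/(n+1)$ of our leaves in their
subtrees. Subtract a constant to make this level zero, and make the step small by
(\ref{scale}). Apply the induction hypothesis to each child on this level, and
combine the resulting perturbations by Proposition \ref{indep}.
\end{proof}

The tree used in Lemma \ref{absorb} has depth of order $n$. We shall obtain depth
$O(\log n)$ by using many fifth powers at the same time.

\subsection{Proof of Proposition \ref{cusps}}
Below, $n_0$ and all implied constants are absolute.

\smallskip
{\bf I. Bounded dimension.} Replace $x_1^{a_1}$ by a monic polynomial of the same
degree with $\lfloor a_1/3\rfloor$ real triple roots. Replace each other power by
the monic Chebyshev polynomial of the same degree plus a constant. Choose the
constants so that all local maxima are on the zero level for $q$ of these
polynomials, and all local minima are on the zero level for the others. The sum
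has at least
$$\Big\lfloor \frac{a_1}3\Big\rfloor\prod_{i\ge2}
\Big\lfloor\frac{a_i-1}2\Big\rfloor\ \ge\ 4^{-n}\mu$$
cusps of index $q$ on the zero level. This proves the proposition for $n<n_0$,
with $C$ depending on $n_0$. From now on $n\ge n_0$.

\smallskip
{\bf II. Reduction of exponents.} Put $k=4n+1$. Replace each power $x_i^{a_i}$
with $a_i>k^2$ by a monic polynomial of the same degree with
$\lfloor a_i/k\rfloor$ real roots of multiplicity $k$. These roots are critical
points of type $t^k$, since $k$ is odd. Their total Milnor number is
$$\Big\lfloor \frac{a_i}k\Big\rfloor(k-1)\ \ge\ (a_i-k+1)\Big(1-\frac1k\Big)\ \ge\
\Big(1-\frac2k\Big)(a_i-1).$$
We obtain a lower perturbation of $f$ whose zero level contains critical points
of one and the same type $\sum x_i^{a_i'}$, with $4\le a_i'\le k^2$. Their total
Milnor number is at least $(1-2/k)^n\mu\ge\mu/2$. By Proposition \ref{indep} they
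can be perturbed independently. So, at the cost of a factor $2$, we may assume
that all $a_i\le k^2$.

\smallskip
{\bf III. Creating fifth powers.} Suppose that $e$ exponents are equal to $4$.
Form $\lfloor e/4\rfloor$ disjoint pairs from the corresponding variables. These
pairs and all the remaining single variables will be called {\em blocks}. We
decompose each block into squares, cubes and fifth powers as follows. Each outcome
is given the probability equal to its Milnor number divided by that of the block.

\begin{itemize}
\item[(a)] A single power $t^a$ with $a-1=4h+r\ge4$, $0\le r\le 3$. Split off
$t^{r+1}$ if $r>0$, and split it into $t^2$ and $t^3$ if $r=3$. Decompose
$t^{4h+1}$ into fifth powers by repeatedly replacing $h$ with
$\lfloor h/2\rfloor$ and $\lceil h/2\rceil$. The depth is $O(\log a)=O(\log n)$.
A fifth power appears with probability at least $4/7$, and a square with
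probability at most $1/5$.

\item[(b)] A single power $t^4$. Split it into $t^2$ and $t^3$. A square appears
with probability $1/3$.

\item[(c)] A pair $x^4+y^4$. Split $x^4$ into $x^2$ and $x^3$. Split $y^4$ in the
same way at the first point, and apply $E_6$ at the second. The outcomes
$x^2+y^2$, $x^2+y^3$, $u^2+t^3$, $u^2+t^5$ have probabilities $1/9$, $2/9$,
$2/9$, $4/9$. The expected number of squares is $10/9$.
\end{itemize}

Performing these splittings in all blocks simultaneously, we get a tree for $f$
of depth $O(\log n)$. Each leaf is a sum of positive squares, cubes and fifth
powers. Choose a leaf at random, with probability proportional to its Milnor
number. The Milnor number is multiplicative, so the outcomes in different blocks
are independent.

Let $X$ be the number of squares and $Y$ the number of fifth powers in this leaf.
To each block (c) we can attach two blocks (b). These four variables contribute
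on average $16/9$ squares and $4/9$ fifth powers. At most three blocks (b) are
left over. Therefore
$${\mathbb E}X\le\frac{4n}9,\qquad {\mathbb E}Y\ge\frac{n-3}9 .$$
The contribution of one block to $X$ or to $Y$ varies by at most $1$, so both
variances are at most $n/4$. By Chebyshev's inequality, if $n_0$ is large enough
then
\begin{equation}\label{typical}
X\le\frac{n-1}2\quad\mbox{and}\quad Y\ge\frac n{10}
\end{equation}
with probability at least $1/2$. In other words, the leaves satisfying
(\ref{typical}) carry at least half of the Milnor number. We continue the tree
from each of them.

\smallskip
{\bf IV. Absorbing cubes and merging fifth powers.} In one step we can apply
splittings $E_8^\pm$ to any number of disjoint pairs consisting of a cube and a
fifth power. This does not change the number $Y$ of fifth powers. By
(\ref{typical}) there are at most $9Y$ cubes, so nine steps turn all of them into
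squares.

Next, split $\lfloor Y/2\rfloor$ of the fifth powers into cubes in one step. In
one more step turn these cubes into squares, using the other fifth powers. At
every resulting point $Y$ has been replaced by $\lceil Y/2\rceil$. After at most
$\lceil\log_2n\rceil$ repetitions one fifth power remains, and a last step splits
it into cubes.

All new leaves are cusps. Along any branch we have used
$n-1-X\ge(n-1)/2\ge q$ splittings $E_8^\pm$, and their signs are at our disposal.
Choose exactly $q$ of them to be negative. Then all these cusps have index $q$.

We have constructed a tree of depth $D=O(\log n)$ in which at least $\mu/4$
leaves are cusps of index $q$. Lemma \ref{tree}, together with the factor $2$
lost in paragraph {\bf II}, gives at least $\mu/(8(n+1)^D)$ such cusps on the
zero level. \hfill$\Box$

\section{Case of cubic singularities}\label{cubic}

It remains to prove statement 3) of Theorem \ref{minthm}. Let $f=\sum x_i^3$. The
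morsification $\sum(x_i^3-\eta x_i)$ has one local minimum. Suppose that for
arbitrarily small $\lambda$ the function $f_\lambda$ has two different local
minima $x$ and $y$. Put $\delta=|y-x|$ and $v=(y-x)/\delta$. Let $K$ be the
Hessian matrix of $f_\lambda$, and put $\psi(s)=f_\lambda(x+sv)$.

Both ends of the segment are critical points, so $\int_0^\delta\psi''(s)\,ds=0$.
The fourth derivative of $\psi$ is $O(|\lambda|)$, since $f$ is cubic. The
trapezoid rule gives
$$\langle K(x)v,v\rangle+\langle K(y)v,v\rangle=\psi''(0)+\psi''(\delta)
=O(|\lambda|\delta^2).$$
The matrices $K(x)$ and $K(y)$ are positive semidefinite. Their norms are at most
$1$ for small $\lambda$, because $x$ and $y$ tend to the origin. For such a
matrix $|Kv|^2\le\langle Kv,v\rangle$. Hence
$$|K(y)v-K(x)v|=O(|\lambda|^{1/2}\delta).$$
On the other hand,
$$K(y)v-K(x)v=6\delta\,(v_1^2,\dots,v_n^2)+O(|\lambda|\delta),$$
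and the vector $(v_1^2,\dots,v_n^2)$ has length at least $n^{-1/2}$. These two
estimates contradict each other for small $\lambda$. \hfill$\Box$

\end{document}
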